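# Root systems and Coxeter groups in number fields of arbitrary degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** For a number field $K$, let $\mathcal L(K)$ be the group generated by the automorphisms of $K$ and the multiplications by elements of $K^*$. Popov and Zarhin classified the Weyl groups that embed in $\mathcal L(K)$, and the root systems that are realized in $K$, when the degree of $K$ equals the rank. We solve both problems in every degree. We then solve the embedding problem for all Coxeter groups of finite rank, finite or infinite, over any base number field. For an arbitrary finite group we determine the possible degrees up to finitely many exceptions.

## 1. Introduction

Throughout, $k$ is a number field, all number fields lie in $\overline{\mathbb Q}$, and $\mathbb N=\{1,2,\dots\}$. For a finite extension $K/k$, put
$$\mathcal L(K/k)=\{x\mapsto a\,\sigma(x): a\in K^*,\ \sigma\in\operatorname{Aut}(K/k)\}=K^*\rtimes\operatorname{Aut}(K/k),$$
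and write $\mathcal L(K)=\mathcal L(K/\mathbb Q)$. For a group $G$, put
$$D_k(G)=\{[K:k] : G\text{ is isomorphic to a subgroup of }\mathcal L(K/k)\}.$$

### Known results

Popov and Zarhin [PZ, Theorems 1 and 2] proved the following.

1. If $R$ is a reduced root system of rank $n$, then $n\in D_{\mathbb Q}(W(R))$ if and only if $R$ has one of the types
$$\mathsf A_1,\quad \mathsf A_2,\quad \mathsf B_2,\quad \mathsf G_2,\quad 2\mathsf A_1,\quad 2\mathsf A_1+\mathsf A_2,\quad \mathsf A_2+\mathsf B_2.\tag{1}$$
2. A root system of rank $n$ can be placed in the ring of integers $\mathcal O_K$ of a field $K$ of degree $n$, with its Weyl group inside $\mathcal L(K)$, if and only if $n\le2$.

For other degrees, [PZ, Lemma 2] gives necessary conditions: a finite subgroup $G\subset\mathcal L(K)$ has a cyclic normal subgroup $H$ such that $[G:H]$ and $\varphi(|H|)$ both divide $[K:\mathbb Q]$.

To my knowledge, these are the best previous results on the two problems. The sequel [PZ2] concerns a different question, namely when $\mathcal O_K$ with a trace form is similar to a root lattice.

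### New results

Let $R$ be a nonempty root system, not necessarily reduced or irreducible, and let $W=W(R)$. Put $c(R)=c'c''$, where
$$c'=\begin{cases}4&\text{if $R$ has a component $\mathsf B_2$ or $\mathsf{BC}_2$},\\ 2&\text{if it has none, and } Z(W)\ne1,\\ 1&\text{otherwise},\end{cases}\qquad
c''=\begin{cases}3&\text{if $R$ has a component $\mathsf A_2$ or $\mathsf G_2$},\\ 1&\text{otherwise}.\end{cases}$$
Define
$$d(R)=\frac{|W|}{c(R)},\qquad e(R)=\begin{cases}2&\text{if }\operatorname{rk}R=2,\\ |W|/2&\text{if }\operatorname{rk}R\neq2\text{ and }-1\in W,\\ |W|&\text{otherwise}.\end{cases}$$

**Theorem A.** Let $n\in\mathbb N$.

(a) The group $W$ embeds in $\mathcal L(K)$ for some number field $K$ of degree $n$ if and only if $d(R)\mid n$.

(b) There are a number field $K$ of degree $n$ and a copy $R'\subset\mathcal O_K$ of $R$, such that every element of $W(R')$ is the restriction to $\mathbb QR'$ of an element of $\mathcal L(K)$, if and only if $e(R)\mid n$.

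The two theorems of Popov and Zarhin are the case $n=\operatorname{rk}R$. Some values are:

| $R$ | $\mathsf A_2+\mathsf B_2$ | $\mathsf B_2+\mathsf G_2$ | $\mathsf F_4$ | $\mathsf E_6$ | $\mathsf E_7$ | $\mathsf E_8$ |
|---|---|---|---|---|---|---|
| $d(R)$ | 4 | 8 | 576 | 51840 | 1451520 | 348364800 |
| $e(R)$ | 48 | 48 | 576 | 51840 | 1451520 | 348364800 |

To go beyond Weyl groups we need some notation. Let $H$ be a cyclic normal subgroup of finite order $m$ in a group $G$. Define $\theta:G\to(\mathbb Z/m)^*$ by $ghg^{-1}=h^{\theta(g)}$, and put $\Delta_H=\theta(G)$. We regard $\operatorname{Gal}(k(\mu_m)/k)$ as a subgroup of $(\mathbb Z/m)^*$.

Call $H$ **admissible** if $\Delta_H\subset\operatorname{Gal}(k(\mu_m)/k)$. For $k=\mathbb Q$ this always holds. For admissible $H$, put
$$k_H=k(\mu_m)^{\Delta_H},\qquad\text{and, if $G$ is finite,}\quad d_H=[G:H]\,[k_H:k].$$

A **reflection** is a linear map $s$ of finite order such that $s-1$ has rank one. Its order need not be 2.

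**Theorem B.** (a) Let $W$ be a Coxeter group of finite rank. If some irreducible component is neither finite nor affine, then $D_k(W)=\varnothing$. Otherwise write $W=W_f\times(T\rtimes W_0)$, where $W_f$ is the product of the finite components and $T$ is the translation lattice of the product of the affine ones. Then
$$D_k(W)=\bigcup_H |W_0|\,d_H\,\mathbb N,$$
where $H$ runs over the admissible subgroups of $W_f$, and $d_H$ is computed in $W_f$.

(b) If $G$ is a finite group generated by reflections of a $k$-vector space, then $D_k(G)=\bigcup_H d_H\mathbb N$, where $H$ runs over the admissible subgroups of $G$.

Formula (3) in Section 4 makes part (a) explicit over $\mathbb Q$. For example, the degree sets for $\mathsf H_3$, $\mathsf H_4$ and $\mathsf I_2(5)$ are $60\mathbb N$, $7200\mathbb N$ and $4\mathbb N\cup10\mathbb N$.

**Corollary C.** A Coxeter group with $n\ge1$ Coxeter generators embeds in $\mathcal L(K)$ for some $K$ of degree $n$ if and only if its type is in (1) or is one of
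$$\widetilde{\mathsf A}_1,\quad 2\widetilde{\mathsf A}_1,\quad \widetilde{\mathsf A}_1+2\mathsf A_1,\quad \widetilde{\mathsf A}_1+\mathsf A_2,\quad \widetilde{\mathsf A}_1+\mathsf B_2,\quad \widetilde{\mathsf A}_1+\mathsf G_2 .$$

Theorem A(b) also has a general form. Let $V\ne0$ be a finite-dimensional $k$-vector space. Let $G\subset\mathrm{GL}(V)$ be a possibly infinite group generated by reflections $s$ whose root lines $(s-1)V$ span $V$. A **realization of degree $n$** is a $k$-linear embedding $V\subset K$, with $[K:k]=n$, such that every element of $G$ is the restriction of an element of $\mathcal L(K/k)$.

**Theorem D.** Let $Z$ be the group of scalars in $G$.

(a) If $\dim V=2$ and $G$ preserves an anisotropic quadratic form, then a realization of degree $n$ exists if and only if $n$ is even.

(b) In all other cases, a realization of degree $n$ exists if and only if $G$ is finite and $[G:Z]$ divides $n$.

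Finally, let $G$ be any finite group and $H$ an admissible subgroup of order $m$. For a finite extension $F/k_H$, let $\Gamma_F=\operatorname{Gal}(\overline{\mathbb Q}/F)$, and let $\kappa:\Gamma_F\to(\mathbb Z/m)^*$ be the cyclotomic character. An **$H$-lift over $F$** is a continuous homomorphism $\rho:\Gamma_F\to G$, not necessarily surjective, with $\theta\rho=\kappa$. Let $i_H$ be the greatest common divisor of the degrees $[F:k_H]$ for which an $H$-lift exists.

The trivial homomorphism is an $H$-lift over $k(\mu_m)$, so $i_H$ divides $|\Delta_H|$. If $G\to\Delta_H$ splits, for instance if $H$ is central, then composing $\kappa$ with a section shows that $i_H=1$.

**Theorem E.** For every finite group $G$,
$$D_k(G)\subset\bigcup_{H\text{ admissible}} i_Hd_H\,\mathbb N,$$
and only finitely many elements of the right side are missing from $D_k(G)$.

Removing the finitely many exceptions for all $G$ would solve the inverse Galois problem; see the end of Section 6.

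## 2. Reduction to Galois theory

**Lemma 1.** Let $G\subset\mathcal L(K/k)$ be any subgroup and put $A=G\cap K^*$. Let $H=\mu_m$ be the torsion subgroup of $A$, and let $F$ be the fixed field of the image of $G$ in $\operatorname{Aut}(K/k)$. Then $K/F$ is Galois with group $G/A$, the subgroup $H$ is admissible, and $k_H\subset F$.

*Proof.* The first claim is Artin's theorem. For $g=a\sigma\in G$ and $\zeta\in H$ we have $g\zeta g^{-1}=\sigma(\zeta)$. So $\theta(g)$ is the restriction of $\sigma$ to $k(\mu_m)$. This gives the other two claims. ∎

The next proposition is a form of the classical theory of Brauer embedding problems; compare [MM, Ch. IV, §7].

**Proposition 2.** Let $G$ be finite.

(i) If $G\subset\mathcal L(K/k)$, and $H,F$ are as in Lemma 1, then there is an $H$-lift over $F$. Hence $i_Hd_H$ divides $[K:k]$.

(ii) Let $H$ be admissible, and suppose there is a surjective $H$-lift over $F$. Then there is an embedding $G\subset\mathcal L(K/k)$ with $G\cap K^*=H$ and $[K:k]=d_H[F:k_H]$.

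*Proof.* (i) Write $g=a_g\sigma_g$. Then $a_{gg'}=a_g\sigma_g(a_{g'})$, and $a_{hg}=ha_g$ for $h\in H=\mu_m$. So $\sigma_g\mapsto a_g^m$ is a well-defined 1-cocycle of $\operatorname{Gal}(K/F)$. By Hilbert's Theorem 90, there is $b\in K^*$ with $a_g^m=\sigma_g(b)/b$ for all $g$. Choose $\beta\in\overline{\mathbb Q}$ with $\beta^m=b$.

Given $\tau\in\Gamma_F$, choose $g$ with $\sigma_g=\tau|_K$. Then $(\tau\beta/\beta)^m=a_g^m$. After multiplying $g$ by a unique element of $H$, we have $\tau\beta/\beta=a_g$, that is,
$$\tau(x\beta)=g(x)\,\beta\qquad(x\in K).$$
This identity shows that $\rho(\tau)=g$ defines a continuous homomorphism. Since $\sigma_g=\tau|_K$, we have $\theta\rho=\kappa$. Finally, $[K:k]=[G:H][F:k]=d_H[F:k_H]$.

(ii) The lift defines a Galois extension $L/F$ with group $G$. It contains $\mu_m$, and $g(\zeta)=\zeta^{\theta(g)}$ for $\zeta\in\mu_m$. Put $K=L^H$. Then $\mu_m\subset K$, and $K$ has the required degree.

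Choose an isomorphism $\chi:H\to\mu_m$. By Kummer theory,
$$U=\{y\in L: h(y)=\chi(h)y\text{ for all }h\in H\}\tag{2}$$
is a line $K\beta$ over $K$. It is $G$-stable, because for $y\in U$,
$$h(gy)=g\big((g^{-1}hg)y\big)=g\big(\chi(h)^{\theta(g)^{-1}}y\big)=\chi(h)\,g(y).$$
Identify $U$ with $K$ by dividing by $\beta$. Then $g$ acts as $x\mapsto(g\beta/\beta)\,g(x)$, which is an element of $\mathcal L(K/k)$. This element lies in $K^*$ exactly when $g\in H$, and then it equals $\chi(g)$. So the action is faithful and $G\cap K^*=H$. ∎

## 3. Finite reflection groups

A finite group $B$ is **regular over $k$** if it is the group of a Galois extension of some $k(t_1,\dots,t_r)$ in which $k$ is algebraically closed. Regularity passes to quotients, to finite direct products, and to finite extensions of $k$. We use the following published results.

* **Hilbert irreducibility** [Se, Ch. 3; FJ, Ch. 16]. If $B$ is regular over $k$, and $k\subset F\subset M$ are number fields, then $F$ has a Galois extension with group $B$ that is linearly disjoint from $M$ over $F$.
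* **Ikeda's theorem** [Ik; FJ, §16.4]. Let $F$ be a number field and $A\rtimes Q$ a finite group with $A$ abelian. Every continuous surjection $\Gamma_F\to Q$ lifts to a continuous surjection $\Gamma_F\to A\rtimes Q$.
* **Chevalley–Shephard–Todd** [Bo, Ch. V, §5]. A finite group generated by reflections of a $k$-vector space has a polynomial ring of invariants. In particular, it is regular over $k$.
* Cyclic groups [Se, §4.2] and $\mathrm{SL}_2(\mathbb F_5)$ (Mestre [Me]) are Galois groups of regular extensions of $\mathbb Q(t)$.

**Lemma 3.** Every finite Coxeter group is regular over $\mathbb Q$.

*Proof.* It suffices to treat irreducible groups. Weyl groups are reflection groups over $\mathbb Q$. The group $W(\mathsf H_3)=\mathrm{Alt}_5\times C_2$ is a quotient of $\mathrm{SL}_2(\mathbb F_5)\times C_2$.

If $M/\mathbb Q(t)$ is a regular Galois extension with group $S$, then $\operatorname{Frac}(M\otimes_{\mathbb Q}M)$ is a regular Galois extension of $\mathbb Q(t_1+t_2,t_1t_2)$ with group $S\wr C_2$. A dihedral group is a quotient of $S\wr C_2$ with $S$ cyclic.

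For $\mathsf H_4$, take as roots the binary icosahedral group $S\cong\mathrm{SL}_2(\mathbb F_5)$ of unit quaternions. The maps $x\mapsto axb^{-1}$ and $x\mapsto a\bar xb^{-1}$, with $a,b\in S$, form a quotient of $S\wr C_2$ of order $14400=|W(\mathsf H_4)|$. This group contains the reflections $x\mapsto-a\bar xa$, so it is $W(\mathsf H_4)$. ∎

**Lemma 4.** Let $G\subset\mathrm{GL}_r(\mathbb C)$ be a finite irreducible reflection group with a noncentral cyclic normal subgroup $H$. Then $r=2$, the centralizer $A=C_G(H)$ is abelian, and $G=A\rtimes C_2$.

*Proof.* By irreducibility, $G$ permutes the eigenspaces of $H$ transitively. The kernel of this permutation action is $A$. The group $G/A\subset\operatorname{Aut}(H)$ is abelian, so it permutes the eigenspaces simply transitively.

Some reflection $s$ lies outside $A$, and it moves every eigenspace. A vector fixed by $s$ is determined by its components in one eigenspace from each cycle of $s$. Hence $r-1\le r/2$.

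So $r=2$, and there are two eigenlines, which $s$ exchanges. The group $A$ is diagonal and has index 2. Finally, $s$ has trace 0 and eigenvalue 1, so $s^2=1$. ∎

**Proposition 5.** Let $G$ be a finite complex reflection group that is regular over $k$, and let $H$ be admissible. For every $t\in\mathbb N$ there is an embedding $G\subset\mathcal L(K/k)$ with $G\cap K^*=H$ and $[K:k]=t\,d_H$.

*Proof.* Write $G=\prod G_j$ with $G_j$ irreducible reflection groups. The projection $H_j$ of $H$ is cyclic and normal in $G_j$. An element of $G_j$ centralizes $H$ if and only if it centralizes $H_j$.

Let $J$ be the set of $j$ for which $H_j$ is noncentral. By Lemma 4,
$$G=A\rtimes\Big(C_2^{J}\times\prod_{j\notin J}G_j\Big),$$
where $A$ is abelian, and $\theta$ is trivial on $A$ and on each $G_j$ with $j\notin J$. The surjection $C_2^J\to\Delta_H$ splits, being a map of $\mathbb F_2$-vector spaces. Therefore
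$$G=A\rtimes(\Delta_H\times B),$$
where $\theta$ is the projection to $\Delta_H$. The group $B$ is a quotient of $G$, so it is regular over $k$.

Choose $F/k_H$ of degree $t$, linearly disjoint from $k(\mu_m)$. For example, adjoin a root of a polynomial that is Eisenstein at a prime unramified in $k(\mu_m)$. Then $\kappa:\Gamma_F\to\Delta_H$ is surjective.

By Hilbert irreducibility, $F$ has a $B$-extension linearly disjoint from $F(\mu_m)$. This gives a surjection $\Gamma_F\to\Delta_H\times B$ whose first component is $\kappa$. Ikeda's theorem lifts it to a surjection $\Gamma_F\to G$, which is an $H$-lift. Now apply Proposition 2(ii). ∎

Propositions 2(i) and 5 prove Theorem B(b). Together with Lemma 3, they also prove Theorem B(a) for finite $W$.

## 4. Coxeter groups

### Proof of Theorem B(a)

An irreducible Coxeter group of finite rank that is neither finite nor affine contains a nonabelian free group [Ha]. It cannot embed in $\mathcal L(K/k)$, which has an abelian subgroup of finite index.

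So let $W=W_f\times(T\rtimes W_0)$. Here $W_0$ is a finite Weyl group acting faithfully on $T$.

*Necessity.* Let $W\subset\mathcal L(K/k)$, and take $A,H,F$ as in Lemma 1. The abelian group $A$ centralizes $A\cap T$, which has finite index in $T$. Hence $A\subset W_f\times T$, and so $H=A\cap W_f$.

The factor $T\rtimes W_0$ centralizes $H$. Thus $H$ is admissible in $W_f$, and $k_H\subset F$. Moreover,
$$[K:F]=[W:A]=|W_0|\cdot[W_f\times T:AW_f]\cdot[W_f:H].$$
Therefore $|W_0|\,d_H$ divides $[K:k]$.

*Sufficiency.* Let $H\subset W_f$ be admissible and let $t\in\mathbb N$. Apply Proposition 5 to the finite Coxeter group $G=W_f\times W_0$. We obtain $G\subset\mathcal L(K/k)$ with
$$[K:k]=t\,|W_0|\,d_H,\qquad\operatorname{Gal}(K/F)=(W_f/H)\times W_0 .$$
Let $K'$ be the fixed field of the first factor, so that $\operatorname{Gal}(K'/F)=W_0$.

Put $r=\operatorname{rk}T$. Choose $r$ distinct primes of $F$ that split completely in $K'$, and a prime $\mathfrak P_j$ of $K'$ above each. Choose $x_j\in K'^*$ with valuation 1 at $\mathfrak P_j$ and valuation 0 at all other primes above the chosen $r$ primes. The elements $w(x_j)$, for $w\in W_0$ and $1\le j\le r$, are multiplicatively independent. So $K'^*$ contains the module $\mathbb Z[W_0]^r$.

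The map
$$u\longmapsto\sum_{w\in W_0}w\otimes w^{-1}u$$
embeds $T$ equivariantly in $\mathbb Z[W_0]\otimes T\cong\mathbb Z[W_0]^r$, where $W_0$ acts on the first factor only.

We thus obtain a copy of $T$ in $K^*$ that is centralized by $W_f$ and on which $W_0$ acts in the given way. It is torsion-free, so it meets $G$ trivially. Hence $TG\cong W$. ∎

### The explicit formula over $\mathbb Q$

Let $W=\prod W_j$, with every component finite or affine. A **marking** is a family of pairwise coprime positive integers $m_j$ such that:

* $m_j\mid M$ if $W_j$ has type $\mathsf I_2(M)$ with $3\le M<\infty$ (this includes $\mathsf A_2,\mathsf B_2,\mathsf G_2$);
* $m_j$ divides $|Z(W_j)|\in\{1,2\}$ for every other finite component;
* $m_j=1$ for affine components.

For a marking, put
$$c_j=\begin{cases}M\varphi(m_j)/m_j&\text{if $W_j$ has type $\mathsf I_2(M)$ and }m_j\ge3,\\ |W_j|/m_j&\text{if $W_j$ is finite and }m_j\le2,\\ \text{the order of the finite Weyl group of }W_j&\text{if $W_j$ is affine.}\end{cases}$$
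We claim that
$$D_{\mathbb Q}(W)=\bigcup_{\text{markings}}\Big(\prod_jc_j\Big)\mathbb N.\tag{3}$$

The cyclic normal subgroups of a dihedral component are its groups of rotations. By Lemma 4, those of any other finite component are central. So a marking defines a cyclic normal subgroup $H=\prod H_j$ of $W_f$ with $|H_j|=m_j$. For this subgroup,
$$m=\prod m_j,\qquad\Delta_H=\prod\{\pm1\bmod m_j\}.$$
Since $d_H=|W_f|\varphi(m)/(m|\Delta_H|)$, we get $|W_0|d_H=\prod c_j$.

Conversely, let $H$ be any cyclic normal subgroup of $W_f$. Each nontrivial Sylow subgroup of $H$ has a unique minimal subgroup, so it projects injectively to some component. Choose one such component for each prime, and let $m_j$ be the product of the orders of the Sylow subgroups assigned to $W_j$. The subgroup of $H$ of order $m_j$ projects equivariantly and isomorphically onto a cyclic normal subgroup of $W_j$. So $(m_j)$ is a marking with the same $m$ and $\Delta_H$ as $H$. Now (3) follows from Theorem B(a).

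### Proof of Theorem A(a)

For a Weyl group, $m_j\ge3$ forces $m_j\in\{3,4,6\}$, so $\varphi(m_j)=2$. Hence $c_j=|W_j|/m_j$ for every $j$, and $\prod c_j=|W|/m$.

By the definition of a marking, $m$ always divides $c(R)$, and some marking has $m=c(R)$. So the union (3) equals $d(R)\mathbb N$. ∎

### Proof of Corollary C

Let $r_j$ be the number of Coxeter generators of $W_j$. We must decide when some marking makes $\prod c_j$ divide $n=\sum r_j$. There are three kinds of components.

* If $r_j=1$, then $c_j\in\{1,2\}$. The value 1 requires $m_j=2$, so it occurs at most once.
* If $r_j=2$, then $c_j$ is even. It equals 2 exactly for $\widetilde{\mathsf A}_1$, and for $\mathsf I_2(M)$ with $m_j=M\in\{3,4,6\}$.
* If $r_j\ge3$, then $c_j\ge r_j!\ge r_j+3$, because a finite irreducible Coxeter group of rank $r$ has order at least $(r+1)!$.

Let $\varepsilon\in\{0,1\}$ be the number of $j$ with $c_j=1$. A product of integers $\ge2$ is at least their sum. So $\prod c_j\le n$ implies
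$$\sum_{c_j\ge2}(c_j-r_j)\le\varepsilon.$$
Thus every $r_j\le2$, every component of rank 2 has $c_j=2$, and at most $\varepsilon$ components of rank 1 have $c_j=2$.

Let $p\le2$ and $q$ be the numbers of components of ranks 1 and 2. The divisibility condition becomes:

* for $p=0$: $2^q\mid 2q$, that is, $q\in\{1,2\}$;
* for $p=1$: $2^q\mid 2q+1$, that is, $q=0$;
* for $p=2$: $2^{q+1}\mid 2q+2$, that is, $q\in\{0,1\}$.

It remains to impose coprimality of the $m_j$. Two finite components of rank 2 must be $\mathsf A_2$ and $\mathsf B_2$. If $p=2$, a finite component of rank 2 must be $\mathsf A_2$. This leaves exactly the thirteen stated types. ∎

## 5. Realizations

### Proof of Theorem D

*Necessity.* Let $V\subset K$ be a realization of degree $n$. After multiplying $V$ by an element of $K^*$, we may assume $1\in V$. Let $K_0=k(V)$.

Suppose $\gamma=a\sigma\in\mathcal L(K/k)$ preserves $V$. Then $a=\gamma(1)\in V$, and $\sigma(v)=\gamma(v)/a\in K_0$ for $v\in V$. So $\gamma$ restricts to an element of $\mathcal L(K_0/k)$, and this element is determined by $\gamma|_V$. We obtain an embedding $G\subset\mathcal L(K_0/k)$ that extends the action on $V$.

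Put $A=G\cap K_0^*$. Then $Z\subset A$, and $[G:A]$ divides $n$ by Lemma 1.

Suppose first that $A\ne Z$, and take $a\in A\setminus Z$. Then $a\notin k$, so multiplication by $a$ preserves no $k$-line. In particular, it does not commute with any reflection $s\in G$. The commutator $(asa^{-1})s^{-1}$ is a nontrivial element of $A$, so it fixes no nonzero vector. It is also a product of two reflections. Hence $\dim V\le2$.

Now $V$ is a vector space over $k(a)\neq k$ and contains 1. So $V=k(a)=K_0$ is a quadratic extension of $k$, and $n$ is even. A reflection $b\sigma\in G$ fixes some $x\ne0$, so $b=x/\sigma(x)$ has norm 1. Thus $G$ preserves the norm form of $K_0/k$, which is anisotropic, and we are in case (a).

Suppose next that $A=Z$. Then $[G:Z]$ divides $n$. The determinants of elements of $G$ are roots of unity, so $Z$ consists of roots of unity of $k$. Hence $Z$ and $G$ are finite. In case (a), a reflection in $G$ is orthogonal, so it is a nonscalar element of order 2, and $n$ is again even.

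*Sufficiency in case (a).* An anisotropic binary form is equivalent to a multiple of the norm form of a quadratic extension $E/k$. The orthogonal group of that norm form consists of the maps $x\mapsto ax$ and $x\mapsto a\bar x$ with $a\bar a=1$. So we may take $V=E$ and $K=E\otimes_kF$, where $F/k$ has degree $n/2$ and is linearly disjoint from $E$.

*Sufficiency in case (b).* The $k[G]$-module $V$ has no trivial summand, because the root lines span it. No nontrivial simple summand occurs twice, because otherwise $s-1$ would have rank at least 2 for some generating reflection $s$. So $V$ is multiplicity-free and embeds in $k[G]$.

Choose $F/k$ of degree $n/[G:Z]$. Since $G$ is regular over $k$, there is a Galois extension $L/F$ with group $G$. The normal basis theorem gives a $G$-equivariant $k$-linear embedding $V\subset L$.

Put $K=L^Z$, which has degree $n$ over $k$. Apply the construction in Proposition 2(ii) with $H=Z$ and with $\chi$ the inclusion $Z\subset k^*$. Then $V$ lies in the line $U=K\beta$ of (2). So $\beta^{-1}V\subset K$ is a realization. ∎

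### Proof of Theorem A(b)

Apply Theorem D with $k=\mathbb Q$ and $V=\mathbb QR$. In rank 2, the group $W$ preserves a positive definite form, so case (a) applies. In all other ranks case (b) applies, with $Z=W\cap\{\pm1\}$. Multiplying by a positive integer moves the roots into $\mathcal O_K$. ∎

For rank $r\ge3$ we have $e(R)\ge2^{r-1}>r$, which recovers [PZ, Theorem 2].

## 6. Arbitrary finite groups

Kadets [Ka] proved that every finite group is a Galois group over some number field of each sufficiently large degree. Theorem E needs a variant of that statement in which the action on roots of unity is prescribed. We prove the variant in full.

### Proof of Theorem E

The inclusion is Proposition 2(i).

For the converse, fix an admissible $H$ and put $\ell=k_H$ and $E=k(\mu_m)$, so that $\operatorname{Gal}(E/\ell)=\Delta_H$. By Proposition 2(ii), it suffices to prove the following claim.

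*For every sufficiently large multiple $t$ of $i_H$, there is a surjective $H$-lift over some extension $F/\ell$ of degree $t$.*

Let $G$ act on
$$S=E\Big[x_g\ (g\in G),\ \prod_{g\ne g'}(x_g-x_{g'})^{-1}\Big]$$
through $\theta$ on $E$, and by $g\,x_{g'}=x_{gg'}$ on the variables. Put $Y=\operatorname{Spec}S$ and $X=\operatorname{Spec}S^G$. The action is free, so $\pi:Y\to X$ is a finite étale $G$-cover of smooth $\ell$-varieties.

Call a closed subscheme $X'\subset X$ **good** if $Y'=\pi^{-1}(X')$ is smooth and geometrically integral over $E$. The variety $X$ itself is good. A good $X'$ is smooth and integral. It is geometrically integral over $\ell$, because the algebraic closure of $\ell$ in $\ell(X')=\ell(Y')^G$ is $E^G=\ell$.

**Step 1: lifts give points.** Let $\rho$ be an $H$-lift over $F$. Make $G$ a $\Gamma_F$-set by left multiplication through $\rho$. By the primitive element theorem, every finite continuous $\Gamma_F$-set embeds in $\overline{\mathbb Q}$. So there are distinct $v_g\in\overline{\mathbb Q}$ with $\tau(v_g)=v_{\rho(\tau)g}$.

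The $E$-algebra map $\phi:S\to\overline{\mathbb Q}$ given by $x_g\mapsto v_g$ satisfies $\tau\circ\phi=\phi\circ\rho(\tau)$. On $E$, this identity is the condition $\theta\rho=\kappa$. Hence $\phi(S^G)\subset F$, and $X(F)\ne\varnothing$.

It follows that $X$ has a finite set $\Sigma$ of closed points whose degrees have greatest common divisor dividing $i_H$.

**Step 2: there is a good curve containing $\Sigma$.** Suppose $X'\supset\Sigma$ is good and $\dim X'\ge2$. Choose generators $f_1,\dots,f_N$ of the radical ideal of $\Sigma$ in $\ell[X']$, with $f_1\neq0$. Enlarge this list so that it includes $f_1y$ for each $y$ in a finite set of algebra generators of $\ell[X']$. Then the morphism
$$(f_1:\dots:f_N):Y'\setminus\pi^{-1}(\Sigma)\longrightarrow\mathbb P_E^{N-1}$$
has image of dimension $\dim X'\ge2$.

We use Bertini's theorem in characteristic zero [Jo, §6]: for a morphism from a smooth geometrically integral variety to projective space with image of dimension at least 2, the preimage of a general hyperplane is smooth and geometrically integral. Thus, for general $(b_j)$, the zero scheme $Y''\subset Y'$ of $\sum b_jf_j$ is smooth and geometrically integral away from $\pi^{-1}(\Sigma)$.

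For general $(b_j)$, it is also smooth at the points of $\pi^{-1}(\Sigma)$, because the $f_j$ generate the maximal ideals at those points. It has pure dimension at least 1, so no geometric component is contained in $\pi^{-1}(\Sigma)$. Hence $Y''$ is smooth and geometrically integral.

Since $\ell^N$ is Zariski dense, we may take $(b_j)\in\ell^N$. Then $\sum b_jf_j=0$ defines a good subscheme of $X'$ that contains $\Sigma$ and has dimension one less. Repeating this gives a good curve containing $\Sigma$.

**Step 3: specialization.** Let $C$ be the smooth projective model of this curve, and let $M$ be the function field of its preimage in $Y$. Then $M/\ell(C)$ is Galois with group $G$, and $G$ acts on $E\subset M$ through $\theta$.

Because $\Sigma\subset C$, the curve $C$ has a divisor of every degree $t$ divisible by $i_H$. If $t>2\operatorname{genus}(C)$, such a divisor is base-point-free by Riemann–Roch. Since $\ell$ is infinite, it has two sections with no common zero. Their ratio $f$ satisfies $[\ell(C):\ell(f)]=t$. So $[M:\ell(f)]=t|G|$.

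By Hilbert's irreducibility theorem, there is $u\in\ell$ such that the place $f=u$ is inert in $M$. The residue field $L$ of the place above it has degree $t|G|$ over $\ell$. The decomposition group of this place over $\ell(C)$ is $G$, and its inertia group is trivial.

Thus $G$ acts faithfully on $L$, and $F=L^G$ has degree $t$ over $\ell$. Also $E\subset L$, and $G$ acts on $E$ through $\theta$. After embedding $L$ in $\overline{\mathbb Q}$ over $E$, the map $\Gamma_F\to\operatorname{Gal}(L/F)=G$ is a surjective $H$-lift. ∎

### Remarks

1. If $G$ is perfect, every cyclic normal subgroup is central. So a sufficiently large $n$ lies in $D_{\mathbb Q}(G)$ if and only if $|G|\varphi(m)/m$ divides $n$ for the order $m$ of some central element.

2. The factor $i_H$ cannot be omitted. Take $k=\mathbb Q$, the quaternion group $G=Q_8$, and $H$ of order 4. Then $k_H=\mathbb Q$ and $d_H=2$. A field of odd degree has a real place. An $H$-lift over it would send a complex conjugation to an involution that inverts $H$, and $Q_8$ has no such involution. Hence $i_H=2$.

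3. Let $Q$ be any finite group, and let $G=\mathrm{Alt}_5\wr Q$ be the regular wreath product. Its only cyclic normal subgroup is trivial, so for $k=\mathbb Q$ the union in Theorem E is $|G|\mathbb N$. By Lemma 1, $|G|\in D_{\mathbb Q}(G)$ would make $G$, and hence $Q$, a Galois group over $\mathbb Q$. So Theorem E without exceptions would solve the inverse Galois problem.
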